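\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\Dtil}{\widetilde{D}}
\newcommand{\Etil}{\widetilde{E}}
\newcommand{\To}{\longrightarrow}
\newcommand{\isom}{\cong}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\res}{res}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$p$-rank representations and normal bases]{On $p$-rank representations and the normal basis theorem}
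\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H37; 20C20, 14G17}
\keywords{$p$-rank, Galois module, Cartier operator, normal basis}

\begin{abstract}
A finite group of automorphisms of a curve in characteristic $p>0$ acts on the
differentials which are semisimple for the Cartier operator. Stalder proved two
theorems on the resulting \emph{$p$-rank representations}. One computes their
\emph{cores} from the stabilizers of points, and the other compares their
\emph{Borne invariants} with those of a quotient curve.

We give short, self-contained proofs of both, for all groups and all types of
ramification. The main observation is that the semisimple meromorphic
differentials form a direct summand of a module which is free by the normal basis
theorem. Nakajima's equivariant Deuring--Shafarevich formula, on which the original
proofs depend, becomes a corollary.
\end{abstract}

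\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a
connected smooth projective curve over $k$, and let $G\subset\Aut(X)$ be a finite
group. The Cartier operator splits $H^0(X,\Omega_X)$ into a semisimple and a
nilpotent part. The semisimple part is the \emph{$p$-rank representation} of $G$;
it is dual to $H^1(X_{et},\FF_p)\otimes_{\FF_p}k$. By admitting poles along an
invariant effective divisor $D$, one obtains more general representations $V_D$.

These were studied by Nakajima \cite{Nak} for $p$-groups, by Borne \cite{Bor} for
free actions, and by Stalder \cite{Sta} in general. Stalder's first theorem
\cite[Theorem 4.8]{Sta} identifies the non-projective part of $V_D$ with the loop
space of an explicit module built from the ramification points. His second theorem
\cite[Theorem 5.4]{Sta} describes how the multiplicities of the projective summands
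change when $X$ is replaced by $X/N$, for a normal subgroup $N\subset G$. We reprove
them as Theorems \ref{thmA} and \ref{thmB}.

Both depend on the fact that $V_D$ is projective once $D$ is nonzero and contains
all ramification points. In \cite[Lemma 2.1]{Bor} and \cite[Proposition 4.5]{Sta}
this is obtained by restricting to a Sylow subgroup and quoting Nakajima's freeness
theorem \cite[Theorem 1]{Nak}. The geometric difficulty lies in that theorem, which
contains the Deuring--Shafarevich formula. One can reach it from the numerical
formula by comparing dimensions, or from the perfectness of compactly supported
\'etale cohomology under a free action, the method of Crew \cite{Cre}. For the
second theorem, Stalder also uses a local computation of Pink at the ramification
points \cite[Proposition 5.2]{Sta} and Borne's determination of the $N$-invariants
of the indecomposable projective modules \cite[Lemma 2.7]{Bor}.

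We need none of these results. The idea is to begin with no condition on the poles.
The space of all meromorphic differentials is a free $k[G]$-module by the normal
basis theorem. Its semisimple part is a direct summand by Fitting's lemma. Taking
residues at the points outside $D$ maps this summand onto a free module, with kernel
$V_D$. So $V_D$ is again a direct summand, and hence projective. This argument treats
all groups alike, and it does not distinguish wild from tame ramification. The
passage to $X/N$ then reduces to Galois theory of the function field.

Apart from the basic theory of projective covers, the results we quote are the
normal basis theorem, the Riemann--Roch and residue theorems, the existence of the
Cartier operator, and Shapiro's lemma. Each is stated where it is needed.

The contribution of this note is the argument in Propositions \ref{generic},
\ref{projective} and \ref{descent}; the surrounding framework is due to others. The
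residue sequence and the vanishing of the residues of nilpotent differentials appear
in \cite{Nak}. The use of loop spaces follows Kani \cite{Kan}, Borne and Stalder, and
the count in Step 1 of the proof of Theorem \ref{thmB} is Stalder's. That the Cartier
operator contracts poles is well known (see \cite[\S 2.1]{Cai}), and Anderson
\cite{And} used such a contraction to pass from an infinite-dimensional space to a
finite-dimensional one. Working with the whole function field has a multiplicative
precedent in the treatment of the Deuring--Shafarevich formula by Galois cohomology
of functions and divisors, \emph{cf.} Madan \cite{Mad}.

\section{Projective modules over group rings}

Let $G$ be a finite group. A \emph{module} is a left $k[G]$-module, possibly of
infinite dimension, and a \emph{representation} is a module of finite dimension over
$k$. A module is projective if and only if it is a direct summand of a free module.
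We write $\Irr G$ for the set of simple modules up to isomorphism, and for
representations $A$ and $B$ we put
\[\pair{A}{B}_G:=\dim_k\Hom_G(A,B).\]

We use the following textbook facts \cite[Chapters 1 and 3]{Ben}. A representation
is a direct sum of indecomposable ones, uniquely up to isomorphism and order.
Projective representations are injective. Every representation $A$ has a
\emph{projective cover} $P_G(A)\To A$, unique up to isomorphism; this is a surjection
from a projective representation, no proper submodule of which maps onto $A$. The
$P_G(S)$ with $S\in\Irr G$ are the indecomposable projective representations, each
listed once.

\begin{defn}
For a representation $A$, write
\[A\isom\core(A)\oplus\bigoplus_{S\in\Irr G}P_G(S)^{\oplus b(A,S)},\]
where $\core(A)$ has no nonzero projective summand. This defines the \emph{core} of
$A$ and the integers $b(A,S)$. The \emph{loop space} of $A$ is
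$\Omega_G(A):=\ker(P_G(A)\To A)$.
\end{defn}

The next two propositions are standard, but we include their proofs.

\begin{prop}\label{kernel}
Let $0\To V\To P\To R\To 0$ be an exact sequence of representations with $P$
projective. Then
\[\core(V)\isom\Omega_G(R)\quad\text{and}\quad
b(V,S)=\pair{P}{S}_G-\pair{R}{S}_G\quad\text{for $S\in\Irr G$}.\]
\end{prop}
\begin{proof}
Lift $P\To R$ to a map $P\To P_G(R)$. Its image maps onto $R$, so the lift is
surjective, and therefore splits. Its kernel $Q$ is thus projective, and
\[P\isom P_G(R)\oplus Q,\qquad V\isom\Omega_G(R)\oplus Q.\]
A projective summand of $\Omega_G(R)$ is injective, so it has a complement in
$P_G(R)$. This complement maps onto $R$, so the summand is zero. This proves the
first formula.

Every homomorphism $f:P_G(R)\To S$ kills $\Omega_G(R)$, for otherwise
$f(\Omega_G(R))=S$ and the proper submodule $\ker f$ would map onto $R$. Hence
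$\pair{P_G(R)}{S}_G=\pair{R}{S}_G$. The same holds with a simple module $S'$ in place
of $R$, so by Schur's lemma $\pair{P_G(S')}{S}_G$ is $1$ for $S'\isom S$ and $0$
otherwise. It follows that $b(V,S)=\pair{Q}{S}_G=\pair{P}{S}_G-\pair{R}{S}_G$.
\end{proof}

\begin{prop}\label{norm}
Let $N\subset G$ be a normal subgroup, $P$ a projective representation of $G$, and
$T$ a representation of $H=G/N$. Then $\pair{P}{T}_G=\pair{P^N}{T}_H$.
\end{prop}
\begin{proof}
We have $\Hom_G(P,T)=\Hom_H(P_N,T)$, where $P_N$ is the largest quotient of $P$ on
which $N$ acts trivially. The central element $\sum_{g\in N}g$ of $k[G]$ induces an
$H$-linear map $P_N\To P^N$, compatible with direct sums. For $P=k[G]$ it takes the
basis of cosets to the basis of coset sums. It is therefore bijective for free
modules and for their direct summands.
\end{proof}

\section{Semisimple differentials on curves}

Curves are connected, smooth and projective over $k$, and points are closed points.
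Let $X$ be a curve with function field $K$, and let $\MM_X$ be the space of all
meromorphic differentials on $X$.

Let $t\in K$ be separating, i.e. such that $K/k(t)$ is finite and separable; every
local parameter has this property. Each $\omega\in\MM_X$ has a unique expression
\[\omega=\sum_{i=0}^{p-1}f_i^p\,t^i\,dt\qquad(f_i\in K),\]
and the differential $\CC\omega:=f_{p-1}\,dt$ does not depend on $t$
\cite[\S 10]{Ser1}. This is the \emph{Cartier operator}. It is additive, and
$\CC(\lambda\omega)=\lambda^{1/p}\CC\omega$ for $\lambda\in k$. It commutes with
pullback along finite separable morphisms of curves, because such a pullback takes
an expression of the above kind to another one.

Now let $t$ be a local parameter at $x\in X$. The Laurent series of $f_i^pt^i$
involves only exponents congruent to $i$ modulo $p$. Comparing coefficients and
iterating, we find that
\begin{equation}\label{local}
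\omega=\sum_j a_jt^j\,\frac{dt}{t}\quad\text{implies}\quad
\CC^m\omega=\sum_j (a_{p^mj})^{1/p^m}\,t^j\,\frac{dt}{t}.
\end{equation}
For $r\ge0$, the differential $\omega$ has a pole of order at most $r$ at $x$ if and
only if $a_j=0$ for all $j\le -r$. By \eqref{local} this condition passes to
$\CC\omega$. So $H^0(X,\Omega_X(D))$ is stable under $\CC$ for every effective
divisor $D$.

We recall Fitting's lemma for a finite-dimensional $\CC$-stable subspace
$W\subset\MM_X$. The images and kernels of the powers of $\CC$ on $W$ are
$k$-subspaces, so $W^s:=\CC^mW$ and $W^n:=\ker(\CC^m|_W)$ are independent of $m$ for
large $m$. We have
\[W=W^s\oplus W^n.\]
Indeed, for $\omega\in W$ there is an $\eta\in W$ with $\CC^m\omega=\CC^{2m}\eta$, and
then $\omega-\CC^m\eta\in W^n$. And if $\eta\in W$ satisfies $\CC^m\eta\in W^n$, then
$\CC^{2m}\eta=0$, whence $\CC^m\eta=0$.

\begin{defn}
For an effective divisor $D$ we put $V_D:=H^0(X,\Omega_X(D))^s$. The \emph{$p$-rank}
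of $X$ is $h_X:=\dim_kV_0$.

A meromorphic differential is \emph{semisimple} if it lies in $W^s$ for some
finite-dimensional $\CC$-stable subspace $W$, and \emph{nilpotent} if a power of
$\CC$ kills it. These differentials form $k$-subspaces $\MM_X^s$ and $\MM_X^n$ of
$\MM_X$; for the first, note that $W_1^s+W_2^s=(W_1+W_2)^s$.
\end{defn}

\begin{prop}\label{fitting}\hfill
\begin{enumerate}
\item We have $\MM_X=\MM_X^s\oplus\MM_X^n$, and pullback along a finite separable
morphism respects these decompositions.
\item Nilpotent differentials have residue zero at every point, and semisimple
differentials have at most simple poles.
\item The space $V_D$ consists of all semisimple differentials which are regular
outside the support of $D$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Every differential lies in some $H^0(X,\Omega_X(D))$, so
$\MM_X=\MM_X^s+\MM_X^n$. The sum is direct, since a nilpotent element of $W^s$ lies
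in $W^s\cap W^n=0$. Pullback is $k$-linear and commutes with $\CC$, so it preserves
both notions.

(ii) In \eqref{local}, the residue of $\omega$ is $a_0$, and $\CC^m\omega=0$ forces
$a_0=0$. The elements of a finite-dimensional $\CC$-stable space $W$ have poles of
bounded order at $x$. So for large $m$, all of them satisfy $a_{p^mj}=0$ for all
$j<0$. Hence the elements of $W^s=\CC^mW$ have at most a simple pole at $x$.

(iii) The elements of $V_D$ clearly have the stated properties. Conversely, a
differential with these properties lies in $W=H^0(X,\Omega_X(D))$ by (ii), and its
component in $W^n$ vanishes by (i).
\end{proof}

Thus $V_D$ depends only on the support of $D$, and we may extend the notation to
arbitrary sets of points.

\begin{defn}\label{sets}
For a subset $E\subset X$, finite or infinite, let $V_E$ be the space of semisimple
differentials which are regular outside $E$, and let $k[E]$ be the vector space with
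basis $E$. For $D\subset E$ we put
\[R_{D,E}:=\begin{cases}
k[E\setminus D]&\text{if $D\neq\emptyset$},\\
\left\{\sum\lambda_xx\in k[E]:\sum\lambda_x=0\right\}&\text{if $D=\emptyset$}.
\end{cases}\]
\end{defn}

\begin{prop}\label{residues}
For all subsets $D\subset E\subset X$, the map
$\omega\mapsto\sum_{x\in E\setminus D}\res_x(\omega)\,x$ gives an exact sequence
\[0\To V_D\To V_E\To R_{D,E}\To0.\]
\end{prop}
\begin{proof}
The residue theorem says that the residues of a differential add up to zero
\cite[Chapter II]{Ser2}, so the map takes values in $R_{D,E}$. Its kernel is $V_D$,
because the elements of $V_E$ have at most simple poles.

Let $x,y\in E$ be distinct. By Riemann--Roch \cite[Chapter II]{Ser2}, the regular
differentials have codimension $1$ in $H^0(X,\Omega_X(x+y))$. By the residue theorem,
the latter space therefore contains a differential with residue $1$ at $x$ and $-1$
at $y$. Its semisimple component $\omega_{x,y}\in V_{\{x,y\}}\subset V_E$ has the same
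residues, by Proposition \ref{fitting}(ii). If $D=\emptyset$, then $\omega_{x,y}$ maps
to $x-y$. If $y\in D$ and $x\notin D$, it maps to $x$. In either case these elements
span $R_{D,E}$.
\end{proof}

\section{Projectivity and the computation of cores}

From now on, $G\subset\Aut(X)$ is a finite subgroup. It acts on functions and
differentials by $g\omega:=(g^{-1})^*\omega$. By Proposition \ref{fitting}(i), both
$\MM_X^s$ and $\MM_X^n$ are submodules of $\MM_X$. Since
$\res_{gx}(g\omega)=\res_x(\omega)$, the sequence of Proposition \ref{residues} is a
sequence of $k[G]$-modules whenever $D$ and $E$ are $G$-invariant.

\begin{prop}\label{generic}
The $k[G]$-module $\MM_X^s$ is projective.
\end{prop}
\begin{proof}
The extension $K/K^G$ is Galois with group $G$. Choose a separating element $t$ of
$K^G$. It is also separating for $K$, so $f\mapsto f\,dt$ is an isomorphism of
$k[G]$-modules $K\To\MM_X$. The normal basis theorem \cite[Chapter VI, \S 13]{Lan}
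provides an element $\theta\in K$ such that $(g\theta)_{g\in G}$ is a basis of $K$
over $K^G$. Hence $\MM_X\isom k[G]\otimes_kK^G$ is free, and $\MM_X^s$ is a direct
summand of it by Proposition \ref{fitting}(i).
\end{proof}

\begin{defn}
A finite $G$-invariant subset $\Dtil\subset X$ is \emph{sufficiently large} for $G$
if it is non-empty and $G$ acts freely on $X\setminus\Dtil$.
\end{defn}

Every finite set of points lies in a sufficiently large one, because a nontrivial
automorphism fixes only finitely many points.

\begin{prop}\label{projective}
The representation $V_{\Dtil}$ is projective for every sufficiently large set
$\Dtil$.
\end{prop}
\begin{proof}
Proposition \ref{residues}, applied to $\Dtil\subset X$, gives an exact sequence
\[0\To V_{\Dtil}\To\MM_X^s\To k[X\setminus\Dtil]\To0.\]
The last module is free, since $G$ permutes its basis freely. So the sequence splits,
and $V_{\Dtil}$ is a direct summand of the projective module $\MM_X^s$.
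\end{proof}

\begin{thm}[Stalder]\label{thmA}
Let $D$ be any $G$-invariant effective divisor, with support $D^{red}$, and let
$\Dtil\supset D^{red}$ be sufficiently large. Then
\[\core(V_D)\isom\Omega_G(R_{D^{red},\Dtil}).\]
\end{thm}
\begin{proof}
Propositions \ref{fitting}(iii) and \ref{residues} give an exact sequence
\begin{equation}\label{main}
0\To V_D\To V_{\Dtil}\To R_{D^{red},\Dtil}\To0.
\end{equation}
Since $V_{\Dtil}$ is projective, Proposition \ref{kernel} applies.
\end{proof}

\begin{rem}
In the terminology of \cite{Sta}, the module $R_{D^{red},\Dtil}$ is the
\emph{ramification module} and its loop space is the \emph{core module}
$C_{D^{red}}$. The theorem shows in passing that the latter is the same for all
choices of $\Dtil$.
\end{rem}

\begin{cor}[Stalder]
If $r$ points of $X$ have nontrivial stabilizer and $p^e$ is the order of a Sylow
$p$-subgroup of $G$, then $h_X\equiv1-r\pmod{p^e}$.
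\end{cor}
\begin{proof}
For $D=0$, the sequence \eqref{main} gives
\begin{equation}\label{dimension}
\dim_kV_{\Dtil}=h_X+|\Dtil|-1.
\end{equation}
The group ring of a $p$-group over $k$ is local, so $V_{\Dtil}$ is free over a Sylow
$p$-subgroup, and $p^e$ divides its dimension. Finally $|\Dtil|\equiv r\pmod{|G|}$,
since the remaining points of $\Dtil$ form free orbits.
\end{proof}

\section{Borne invariants under passage to a quotient}

Let $N\subset G$ be a normal subgroup, and let $\pi:X\To Y:=X/N$ be the quotient map.
The curve $Y$ has function field $K^N$, the fibres of $\pi$ are the $N$-orbits, and
$H:=G/N$ acts faithfully on $Y$. We regard representations of $H$ as representations
of $G$, and we write $V_{X,D}$ or $V_{Y,E}$ to indicate the curve.

\begin{defn}
For a $G$-invariant effective divisor $D$ and $S\in\Irr G$, the \emph{Borne
invariant} is $b(G,D,S):=b(V_{X,D},S)$, and we put $b(G,S):=b(G,0,S)$. The numbers
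$b(H,E,T)$ and $b(H,T)$ are defined in the same way from the action of $H$ on $Y$.
\end{defn}

\begin{prop}\label{descent}
Let $\Dtil\subset X$ be sufficiently large for $G$. Then $\Etil:=\pi(\Dtil)$ is
sufficiently large for $H$, and $\pi^*$ is an isomorphism of $k[H]$-modules
\[V_{Y,\Etil}\To(V_{X,\Dtil})^N.\]
\end{prop}
\begin{proof}
We have $Y\setminus\Etil=(X\setminus\Dtil)/N$, and $H$ acts freely on this set because
$G$ acts freely on $X\setminus\Dtil$. This proves the first claim.

Let $t\in K^G$ be separating. The $H$-linear map $\pi^*$ identifies $\MM_Y$ with
$K^Ndt=(\MM_X)^N$. It is injective and respects the decompositions of Proposition
\ref{fitting}(i), so $\eta\in\MM_Y$ is semisimple if and only if $\pi^*\eta$ is.
At a point $x\notin\Dtil$ the map $\pi$ is unramified, so a local parameter at
$\pi(x)$ pulls back to a local parameter at $x$. Hence $\eta$ is regular outside
$\Etil$ if and only if $\pi^*\eta$ is regular outside $\Dtil$. By Definition
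\ref{sets}, this proves the second claim.
\end{proof}

\begin{defn}
Let $S\in\Irr G$. A class in $H^1(G,S)$ is \emph{locally trivial} if it restricts to
zero on the stabilizer $G_x$ of every point $x\in X$. These classes form a vector
space $H^1_{LT,X}(G,S)$, whose dimension we denote by $d(G,X,S)$.
\end{defn}

\begin{thm}[Stalder]\label{thmB}
For every $T\in\Irr H$ we have
\[b(G,T)+d(G,X,T)=b(H,T)+d(H,Y,T).\]
\end{thm}
\begin{proof}
Let $\Dtil$ and $\Etil$ be as in Proposition \ref{descent}.

\emph{Step 1:} We show that, for every $S\in\Irr G$,
\begin{equation}\label{euler}
b(G,S)+d(G,X,S)=\pair{V_{X,\Dtil}}{S}_G-\pair{k[\Dtil]}{S}_G+\pair{k}{S}_G.
\end{equation}
Put $R:=R_{\emptyset,\Dtil}$, and let $F:=\Hom_k(k[\Dtil],S)$ be the module of
functions from $\Dtil$ to $S$. From $0\To R\To k[\Dtil]\To k\To0$ we obtain the exact
sequence
\[0\To S\To F\To\Hom_k(R,S)\To0,\]
in which $S$ is embedded as the constant functions. Shapiro's lemma
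\cite[Chapter III, \S 6]{Bro}, applied to each orbit in $\Dtil$, says that restriction
to $G_x$ followed by evaluation at $x$ defines an isomorphism
$H^1(G,F)\isom\bigoplus_xH^1(G_x,S)$, where $x$ runs through any set of orbit
representatives. The representatives are arbitrary, and $G_x$ is trivial for
$x\notin\Dtil$. So the kernel of $H^1(G,S)\To H^1(G,F)$ is $H^1_{LT,X}(G,S)$, and the
long exact cohomology sequence yields the exact sequence
\[0\to\Hom_G(k,S)\to\Hom_G(k[\Dtil],S)\to\Hom_G(R,S)\to H^1_{LT,X}(G,S)\to0.\]
Consequently
\[d(G,X,S)=\pair{R}{S}_G-\pair{k[\Dtil]}{S}_G+\pair{k}{S}_G.\]
On the other hand, Proposition \ref{kernel}, applied to \eqref{main} with $D=0$, gives
\[b(G,S)=\pair{V_{X,\Dtil}}{S}_G-\pair{R}{S}_G.\]
The sum of these two equations is \eqref{euler}.

\emph{Step 2:} We apply \eqref{euler} with $S=T$, once to $(G,X,\Dtil)$ and once to
$(H,Y,\Etil)$. The right hand sides agree term by term. Propositions
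\ref{projective}, \ref{norm} and \ref{descent} give
$\pair{V_{X,\Dtil}}{T}_G=\pair{V_{Y,\Etil}}{T}_H$. A $G$-equivariant function
$\Dtil\To T$ is constant on $N$-orbits, so it is the same as an $H$-equivariant
function $\Etil\To T$; thus $\pair{k[\Dtil]}{T}_G=\pair{k[\Etil]}{T}_H$. Finally
$\pair{k}{T}_G=\pair{k}{T}_H$, since $T^G=T^H$.
\end{proof}

\begin{rem}
For a non-empty finite $G$-invariant set $D$, no correction term appears. Choose
$\Dtil\supset D$. Proposition \ref{kernel} and \eqref{main} give
\[b(G,D,S)=\pair{V_{X,\Dtil}}{S}_G-\pair{k[\Dtil\setminus D]}{S}_G,\]
and the comparison of Step 2 shows that $b(G,D,T)=b(H,\pi(D),T)$ for all
$T\in\Irr H$.
\end{rem}

We end by deducing the theorem from which the earlier proofs started.

\begin{cor}[Nakajima]
Suppose that $G$ is a $p$-group. Let $\Dtil\subset X$ be sufficiently large, with
image $\Etil$ in $Y=X/G$. Then $V_{X,\Dtil}$ is a free $k[G]$-module of rank
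$h_Y-1+|\Etil|$. In particular, the Deuring--Shafarevich formula holds:
\[h_X-1+|\Dtil|=|G|\,\bigl(h_Y-1+|\Etil|\bigr).\]
\end{cor}
\begin{proof}
The module $V_{X,\Dtil}$ is projective over the local ring $k[G]$, hence free. Its
rank is the dimension of its $G$-invariants, which equals $\dim_kV_{Y,\Etil}$ by
Proposition \ref{descent}. Now apply \eqref{dimension} to $Y$ and to $X$.
\end{proof}

\end{document}
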